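\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Extended visual cryptography for arbitrary families]{Extended visual cryptography schemes for arbitrary families of subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996 Droste constructed visual cryptography schemes in which every set in a given family $\fS$ of sets of transparencies reveals an image of its own. Klein and Wessler proved that his construction is optimal when $\fS$ contains all non-empty sets, and conjectured for which other families it is optimal. We determine the attainable contrasts for every family, and we extend their theorem to all families closed under odd unions. We disprove both directions of the conjecture. Finally we show that deciding whether Droste's construction is optimal is NP-hard, even if $\fS$ is given by its full table.
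\end{abstract}

\maketitle

\section{Introduction}

In a visual cryptography scheme each of $n$ participants holds a transparency, and an image is decoded by stacking transparencies. Every pixel is represented by $m$ subpixels. One wants the pixel expansion $m$ to be small and the contrast to be large. Naor and Shamir \cite{NS} introduced these schemes and showed that an image shared by all of $k$ participants requires exactly $2^{k-1}$ subpixels. General access structures were treated in \cite{ABDS96}, and the contrast of threshold schemes was studied by linear programming in \cite{HKS,KrS}.

Droste \cite{Dr} assigned a separate image to each set $T$ in a family $\fS$ of sets of participants. His construction uses
$$D=\sum_{T\in\fS}2^{|T|-1}$$
subpixels. For some families one can do better. For instance, Ateniese, Blundo, De Santis and Stinson \cite{ABDS01} let the images on single transparencies share subpixels by means of a hypergraph coloring. Further constructions for several images are given in \cite{SW,WYLLD}.

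The work closest to ours is that of Klein and Wessler \cite{KW}. (Our statement numbers and comments refer to the arXiv version.) For the family of all non-empty sets they proved that $D$ subpixels are necessary and that the contrasts $\alpha_T$ satisfy
\begin{equation}\label{eq:trade}
\sum_{T\in\fS}2^{|T|-1}\alpha_T\le 1 .
\end{equation}
For the family of all non-empty proper subsets they showed that $D$ is optimal if $n$ is odd, and that one subpixel can be saved if $n$ is even. They conjectured that $D$ is optimal if and only if every union of members of $\fS$ which has even size is itself a member.\footnote{The printed conjecture has $\fS\cup\mathcal P(T)$ where, as in their Theorem 4.3, $\fS\cap\mathcal P(T)$ is meant. Parts (1) and (3) of Theorem \ref{thm:counter} refute the literal reading as well.} They also asked for a formula for the minimal pixel expansion of an arbitrary family. We know of no later solution of either problem.

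We begin with a minimax theorem which holds for every $\fS$. It gives the attainable contrasts exactly, and the pixel expansion for prescribed gray level differences up to an error independent of these differences. From it we derive $m\ge D$ and \eqref{eq:trade} for all families closed under odd unions, in particular for all union-closed families. For antichains this condition is also necessary for \eqref{eq:trade}.

Next we compute the exact pixel expansion when the sets missing from $\fS$ are far enough apart. For the proper subsets of a set of even size $n$ the true saving is $2^{n-2}$. We also show that both directions of the conjecture fail.

Finally we prove that it is NP-hard to decide whether $D$ is optimal, even if the input is the table of $\fS$ with $2^n$ entries. So unless $\mathrm P=\mathrm{NP}$, no corrected criterion and no exact formula for the pixel expansion can be evaluated in time $2^{O(n)}$.

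\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$ and let $\fS$ be a non-empty family of non-empty subsets of $[n]$, called {\em members}. The other non-empty subsets are called {\em gaps}, and $\fN$ is the set of gaps. A set is {\em even} or {\em odd} according to its size. Congruences are modulo $2$. We write $\oplus$ for symmetric difference and $U-j$ for $U\setminus\{j\}$.

We consider a single pixel. Its colors in the different images form a {\em coloring} $c\in\{0,1\}^{\fS}$, where the pixel of image $T$ is white if $c_T\equiv|T|$ and black otherwise. For $U\subseteq[n]$ let $c|_U=(c_T)_{T\in\fS,\,T\subseteq U}$. We use the model of \cite{KW}.

\begin{definition}
An $\fS$-extended visual cryptography scheme assigns to each coloring $c$ a non-empty finite multi-set of Boolean $n\times m$ matrices, from which one matrix is drawn uniformly. We require:
\begin{enumerate}
\item For $T\in\fS$ there are integers $h_T>l_T$ such that the OR of the rows in $T$ always has weight $h_T$ if the pixel of image $T$ is black, and $l_T$ if it is white.
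\item For every $U\subseteq[n]$ the distribution of the rows in $U$ depends only on $c|_U$.
\end{enumerate}
\end{definition}

We call $\delta_T=h_T-l_T$ the {\em differences} and $\alpha_T=\delta_T/m$ the {\em contrasts}. Let $m(\fS,\delta)$ be the least pixel expansion of a scheme with differences $\delta$, and let $m(\fS)=\min_\delta m(\fS,\delta)$.

We identify a column with the set $Z$ of rows in which it is white, i.e.\ zero. Up to the order of its columns, a matrix is then a vector $y=(y_Z)_{Z\subseteq[n]}$ of multiplicities. The stack of the transparencies in $V$ has
$$w_V(y)=\sum_{Z\supseteq V}y_Z$$
white subpixels, and $w_\emptyset(y)=m$. Inequalities between vectors are meant componentwise. With the unit vectors $e_Z$ we put, for $\gamma\in\{0,1\}$,
$$b_U(\gamma)=\sum_{Z\subseteq U,\ |Z|\equiv\gamma}e_Z,\qquad
\partial_U=b_U(0)-b_U(1).$$

\begin{construction}[Droste]\label{con:droste}
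Take $\delta_T$ copies of the {\em block} $b_T(c_T)$ for each $T\in\fS$, and permute the columns at random. The pixel expansion is $D(\delta)=\sum_{T\in\fS}2^{|T|-1}\delta_T$. The original construction is the case $\delta=\mathbf 1$, with $D=D(\mathbf 1)$.
\end{construction}

The following lemma adapts the inclusion--exclusion argument of \cite[Section 3]{KW} to families with gaps.

\begin{lemma}\label{lem:form}
Consider maps of the form
\begin{equation}\label{eq:form}
y(c)=\sum_{T\in\fS}\delta_Tb_T(c_T)+\sum_{U\in\fN}t_U(c)\,\partial_U-\pi ,
\end{equation}
where the real number $t_U(c)$ depends only on $c|_U$ and $\pi$ is a constant vector.
\begin{enumerate}
\item In any scheme with differences $\delta$, the expected vector of multiplicities has this form, and $m=D(\delta)-w_\emptyset(\pi)$.
\item If all $y(c)$ are non-negative and integral, then there is a scheme with differences $\delta$ and $m=D(\delta)-w_\emptyset(\pi)$.
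\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_U(\partial_U)=(-1)^{|U|}$ and $w_V(\partial_U)=0$ for $V\ne U$. So the $\partial_U$ form a basis, and
\begin{equation}\label{eq:inv}
y=\sum_{U\subseteq[n]}(-1)^{|U|}w_U(y)\,\partial_U .
\end{equation}
Since $b_T(c_T)=b_T(0)-c_T\partial_T$, a map has the form \eqref{eq:form} if and only if
\begin{itemize}
\item $w_\emptyset(y(c))$ is constant;
\item for $T\in\fS$, $w_T(y(c))$ depends only on $c_T$ and is larger by $\delta_T$ for white than for black;
\item for $U\in\fN$, $w_U(y(c))$ depends only on $c|_U$.
\end{itemize}
This proves (1). For (2) take all $m!$ column permutations of a matrix with multiplicities $y(c)$. The first requirement of the definition is clear. Up to the order of the columns, the rows in $U$ are determined by the numbers $w_V(y(c))$ with $V\subseteq U$, by \eqref{eq:inv} applied to these rows. These numbers depend only on $c|_U$, which gives the second requirement.
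\end{proof}

\section{Pixel Expansion and Contrast for Arbitrary Families}

To obtain a lower bound we test each inequality $y_Z(c)\ge0$ on its own random coloring, chosen so that the unknown functions $t_U$ cancel.

\begin{definition}
A {\em balanced system} $\mu$ consists of a probability distribution $\mu_Z$ on the colorings for each $Z\subseteq[n]$, such that
$$\sum_{Z\subseteq U}(-1)^{|Z|}\mu_Z(c|_U=\gamma)=0$$
for every gap $U$ and every value $\gamma$ of $c|_U$. Its {\em weights} are
$$\omega_T(\mu)=\sum_{Z\subseteq T}(-1)^{|Z|}\mu_Z(c_T=1)\qquad(T\in\fS).$$
We put $\Lambda(\delta)=\max_\mu\sum_{T\in\fS}\omega_T(\mu)\,\delta_T$.
\end{definition}

The balanced systems form a rational polytope. It is non-empty, since we may take all $\mu_Z$ equal. We have $\omega_T(\mu)\le2^{|T|-1}$, with equality if and only if $c_T\not\equiv|Z|$ holds $\mu_Z$-almost surely for each $Z\subseteq T$.

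\begin{theorem}\label{thm:minimax}
Let $\fS$ be any family.
\begin{enumerate}
\item For all positive integers $\delta_T$,
$$\Lambda(\delta)\le m(\fS,\delta)\le\Lambda(\delta)+\sum_{U\in\fN}2^{|U|-1},$$
and $m(\fS,k\delta)=k\Lambda(\delta)$ for some positive integer $k$.
\item Positive rational numbers $\alpha_T$ are the contrasts of an $\fS$-extended scheme if and only if $\Lambda(\alpha)\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a=\sum_T\delta_Tb_T(0)-\pi$ in \eqref{eq:form}. Then $m=\sum_Za_Z$, and $y_Z(c)\ge0$ reads
\begin{equation}\label{eq:lp}
a_Z+(-1)^{|Z|}\sum_{U\in\fN,\ U\supseteq Z}t_U(c)\ \ge\ (-1)^{|Z|}\sum_{T\in\fS,\ T\supseteq Z}\delta_Tc_T .
\end{equation}
We minimize $\sum_Z a_Z$ over the real solutions of \eqref{eq:lp}. The dual program has a variable $\mu_Z(c)\ge0$ for each inequality. The free variable $a_Z$ says that $\mu_Z$ has mass $1$, and the free values of $t_U$ say that $\mu$ is balanced at $U$. The dual objective is $\sum_T\omega_T(\mu)\delta_T$. Hence the minimum is $\Lambda(\delta)$, and Lemma \ref{lem:form}(1) gives the lower bound.

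Take a rational optimal solution. Multiplying it by a common denominator $k$ and using Lemma \ref{lem:form}(2), we get $m(\fS,k\delta)=k\Lambda(\delta)$.

For the upper bound, round all values of the $t_U$ down and add $\sum_{U\in\fN}b_U(0)$ to $a$. This preserves \eqref{eq:lp}. Now all terms other than $a_Z$ are integers, so we may round $a_Z$ down as well. The objective has grown by at most $\sum_{U\in\fN}2^{|U|-1}$.

In (2), necessity follows from $\Lambda(\delta)\le m$. Conversely, let $\Lambda(\alpha)\le1$. By (1) there are an integer $M$ and a scheme with differences $M\alpha$ and $M\Lambda(\alpha)\le M$ subpixels. Add black columns until there are $M$.
\end{proof}

If there are no gaps, every system is balanced and $\Lambda(\delta)=D(\delta)$. This case is Theorems 3.3 and 3.4 of \cite{KW}. In general we call $\fS$ {\em tight} if some balanced system has $\omega_T(\mu)=2^{|T|-1}$ for all $T\in\fS$.

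\begin{corollary}\label{cor:tight}
The following are equivalent:
\begin{enumerate}
\item $\fS$ is tight.
\item Every $\fS$-extended scheme satisfies \eqref{eq:trade}.
\item No $\fS$-extended scheme has all contrasts larger than $1/D$.
\end{enumerate}
If they hold, then $m(\fS,\delta)=D(\delta)$ for all $\delta$, and $m(\fS)=D$.
\end{corollary}

\begin{proof}
Tightness gives $\Lambda(\delta)=D(\delta)$, hence (2) and the last assertion. Clearly (2) implies (3). There is a scheme with all contrasts equal to $1/\Lambda(\mathbf 1)$. So (3) gives $\Lambda(\mathbf 1)\ge D$, which is (1).
\end{proof}

We now construct balanced systems combinatorially. Choose an odd set $v_U\subseteq U$ for each gap $U$. For $T\in\fS$ let $G_T$ be the graph on the subsets of $[n]$ with the edges
$$\{Z,\ Z\oplus v_U\}\qquad(U\in\fN,\ T\cup Z\subseteq U).$$
We call $T$ {\em good} if no path in $G_T$ joins an even subset of $T$ to an odd subset of $T$.

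\begin{lemma}\label{lem:good}
For every choice of the sets $v_U$ the following hold.
\begin{enumerate}
\item $m(\fS,\delta)\ge\sum_{T\text{ good}}2^{|T|-1}\delta_T$. If all members are good, then $\fS$ is tight.
\item If $T$ is not good, then there is a set $\cG$ of gaps containing $T$ such that $|\cG|$ is odd and $\bigoplus_{U\in\cG}v_U\subseteq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c^Z_T=1$ if $T$ is good and the component of $Z$ in $G_T$ contains an even subset of $T$. Otherwise let $c^Z_T=0$. Let $\mu_Z$ be the point mass at $c^Z$. For a gap $U$, the map $Z\mapsto Z\oplus v_U$ pairs the even with the odd subsets of $U$ and preserves $c^Z|_U$. So $\mu$ is balanced. Its weight is $2^{|T|-1}$ for good $T$ and $0$ for the other members. This proves (1).

Every edge changes the parity, so a path from an even to an odd subset of $T$ has odd length. Label each of its edges by a gap which gives rise to it, and let $\cG$ consist of the labels used an odd number of times. This proves (2).
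\end{proof}

The union of a non-empty subfamily $\cA\subseteq\fS$ is called an {\em odd union} if each of its points lies in an odd number of sets of $\cA$. For example, a disjoint union is an odd union, whatever its size.

\begin{theorem}\label{thm:odd}
Suppose that every odd union of members of $\fS$ is a member. Then $\fS$ is tight. In particular \eqref{eq:trade} holds and
$$m(\fS)=\sum_{T\in\fS}2^{|T|-1}.$$
Conversely, every tight antichain has this closure property.
\end{theorem}

\begin{proof}
Regard sets as vectors over $\mathbb F_2$ and let $U$ be a gap. If $U$ were a sum of members contained in $U$, it would be their odd union. So some linear form vanishes on these members but not on $U$. In other words, there is an odd set $v_U\subseteq U$ such that $|v_U\cap T|$ is even for all members $T\subseteq U$. With this choice the parity of $|Z\cap T|$ is constant on each component of $G_T$. Hence all members are good.

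Now let $\fS$ be an antichain, and let the gap $U$ be the odd union of $\cA$. For $T\in\cA$ put
$$H_T(\gamma)=\sum_{Z\subseteq U,\ |Z\cap T|\equiv\gamma}e_Z .$$
The number $w_V(H_T(0)-H_T(1))$ vanishes unless $T\subseteq V\subseteq U$. For $V=T$ it equals $(-1)^{|T|}2^{|U\setminus T|}$, and all $V\supsetneq T$ are gaps. Thus
$$y(c)=\sum_{T\in\cA}H_T(c_T)+\sum_{T\in\fS\setminus\cA}b_T(c_T)$$
has the form \eqref{eq:form}, with $\delta_T=2^{|U\setminus T|}$ on $\cA$ and $\delta_T=1$ elsewhere. It has $D(\delta)$ columns.

Let $\gamma(c)\equiv|\cA|+1+\sum_{T\in\cA}c_T$. The multiplicity of $Z\subseteq U$ in the first sum is congruent to
$$\sum_{T\in\cA}(1+|Z\cap T|+c_T)\equiv 1+|Z|+\gamma(c).$$
It is therefore positive if $|Z|\equiv\gamma(c)$. So $y(c)-b_U(\gamma(c))$ is non-negative. It still has the form \eqref{eq:form}, because $U$ is a gap. Hence $m(\fS,\delta)\le D(\delta)-2^{|U|-1}$, and $\fS$ is not tight.
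\end{proof}

\section{Schemes with Smaller Pixel Expansion}

Klein and Wessler save a subpixel by letting the darkness of the stack at an even gap vary with the coloring. We determine how much can be saved at such a gap.

\begin{theorem}\label{thm:gaps}
Suppose that no gap contains another gap.
\begin{enumerate}
\item $m(\fS)=D$ if and only if all gaps are odd.
\item If $|U\setminus U'|\ge2$ for every even gap $U$ and every gap $U'\neq U$, then
$$m(\fS,\delta)=D(\delta)-\sum_{U\in\fN\text{ even}}2^{|U|-2}\min_{j\in U}\delta_{U-j}$$
and $m(\fS)=D-\sum_{U\in\fN\text{ even}}2^{|U|-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be an even gap and $u=|U|$. All sets $U-j$ with $j\in U$ are members. Put $s(c)=\sum_{j\in U}b_{U-j}(c_{U-j})$, and for $Z\subseteq U$ define the integer
$$\pi_Z=\begin{cases}(u-|Z|)/2&\text{if $Z$ is even,}\\ (1-|Z|)/2&\text{if $Z$ is odd.}\end{cases}$$
For the other $Z$ let $\pi_Z=0$. Then $w_\emptyset(\pi)=2^{u-2}(u+1)-2^{u-2}u=2^{u-2}$.

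Let $Z\subseteq U$ be even and $Z'\subseteq U$ odd. For $j\in U\setminus(Z\cup Z')$ the block of $U-j$ contains one of these two columns. The number $d=u-|Z|-|Z'|$ is odd, so
$$s_Z(c)+s_{Z'}(c)\ge\max(d,0)\ge\frac{d+1}{2}=\pi_Z+\pi_{Z'} .$$
Let $t_U(c)$ be the maximum of $\pi_Z-s_Z(c)$ over the even $Z\subseteq U$. It follows that $s(c)+t_U(c)\partial_U-\pi\ge0$. Using this vector in place of $s(c)$ saves $2^{u-2}$ subpixels. This proves the ``only if'' part of (1).

Under the hypothesis of (2), different even gaps use different blocks, and the replacement can be made $\min_j\delta_{U-j}$ times at $U$. This gives the upper bounds in (2).

For the lower bounds let $v_U=U$ if $U$ is odd. If $U$ is even, let $v_U=U-j$ with $\delta_{U-j}$ minimal. In both cases $U$ is the only gap containing $v_U$. We claim that every member $T$ which is not one of the sets $v_U$ is good.

Otherwise take a shortest path in $G_T$ from an even subset $Z$ of $T$ to an odd subset of $T$. Let its first edge lead to $Z'=Z\oplus v_U$, where $T\subsetneq U$. We have $v_U\subseteq T\cup Z'$. If $Z'\subseteq T$, this forces $T=v_U$, which we excluded. So the path continues. Its next edge belongs to a gap containing $T\cup Z'$, and this gap must be $U$. That edge leads back to $Z$, a contradiction.

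Lemma \ref{lem:good} now gives the lower bounds in (2). The ``if'' part of (1) is a special case of (2).
\end{proof}

\begin{corollary}
Let $n$ be even and let $\fS$ consist of all non-empty proper subsets of $[n]$. Then
$$m(\fS)=D-2^{n-2}=\tfrac12(3^n-1)-3\cdot2^{n-2}.$$
\end{corollary}

The next lemma uses a gap to obtain a prescribed column in exchange for other columns, at no cost in pixel expansion.

\begin{lemma}\label{lem:exchange}
Let $U$ be a gap and $B,X\subseteq U$. Suppose that $U-j\in\fS$ for all $j\in B$. Put
$$\mathcal I=\{Z\subseteq U:\ Z\cap B=B\setminus X,\ |Z|\not\equiv|X|\},$$
and let $f(c)\in\{0,1\}$ depend only on $c|_U$. Then there are integral vectors
$$s(c)=\sum_{j\in B}b_{U-j}(c_{U-j})+t_U(c)\partial_U-\pi,$$
where $t_U$ depends only on $c|_U$ and $\pi$ is constant with $w_\emptyset(\pi)=0$, such that
$$s(c)\ge f(c)\Bigl(e_X-\sum_{Z\in\mathcal I}e_Z\Bigr).$$
If $U$ is odd and $B=U$, then $\mathcal I=\{U\setminus X\}$.
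\end{lemma}

\begin{proof}
For $j\in B$ let $b'_j(\gamma)$ be the sum of the $e_Z$ over all $Z\subseteq U$ which agree with $X$ at $j$ and satisfy $|Z-j|\equiv\gamma$. If $j\notin X$, then $b'_j=b_{U-j}$. If $j\in X$, then $b'_j(0)-b'_j(1)=\partial_{U-j}-\partial_U$, and $b'_j$ has as many columns as $b_{U-j}$. So $s'(c)=\sum_{j\in B}b'_j(c_{U-j})$ has the required form.

If $f(c)=0$ or $s'_X(c)\ge1$, take $s(c)=s'(c)$. Otherwise $X$ occurs in none of the $b'_j(c_{U-j})$. Then every $Z\subseteq U$ with $|Z|\not\equiv|X|$ which agrees with $X$ at some $j\in B$ occurs in $b'_j(c_{U-j})$. In this case take $s(c)=s'(c)+(-1)^{|X|}\partial_U$. The case distinction depends only on $c|_U$.
\end{proof}

For small sets we omit braces and commas.

\begin{theorem}\label{thm:counter}
Both directions of the conjecture of Klein and Wessler are false.
\begin{enumerate}
\item For $\fS=\{123,124\}$ we have $m(\fS)=D=8$, although the even set $1234$ is a gap and a union of members.
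\item For $\fS=\{1,23\}$ we have $m(\fS)\le2<D$, although no even gap is a union of members.
\item For $n=5$ and $\fN=\{123,145,12345\}$ we have $m(\fS)<D$, although there is no even gap at all.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm:odd}, since $1234$ is not an odd union. For (2), use the $(2,2)$-threshold scheme on transparencies $2$ and $3$, and give both subpixels of transparency $1$ the color of its own image.

For (3), put $f=1-c_{\{1\}}$. Apply Lemma \ref{lem:exchange} with $B=U$ to the pairs $(U,X)=(123,123)$, $(12345,45)$ and $(145,1)$. They use different blocks, and the three right-hand sides add up to $f\cdot(e_{\{1\}}-e_\emptyset)$. Adding the block $b_{\{1\}}(c_{\{1\}})$ gives $e_{\{1\}}$. So the modified construction is at least $e_{\{1\}}$ for every coloring, and we can delete this column.
\end{proof}

Part (1) also shows that Corollary 4.2 and Theorem 4.3 of \cite{KW} need a further hypothesis. They rest on a strict inequality, for odd sets $S$, in the proof of Theorem 4.1 of that paper. This inequality requires that $[n]\setminus S$ lie in a member, which is true in their Theorem 4.1 but not in general.

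\section{The Complexity of the Minimal Pixel Expansion}

By Tovey's theorem \cite{To}, satisfiability is NP-complete for formulas $\Phi$ in conjunctive normal form in which each clause has exactly three distinct variables and each variable occurs in at most four clauses. After repeatedly deleting the clauses which contain a literal whose negation does not occur, we may assume that each literal occurs at most three times. (If no clause remains, the instance is trivial.) By Hall's theorem we can then order the literals in each clause so that different clauses have different first literals.

We shall encode $\Phi$ on logarithmically many transparencies. Call a list of subsets of a set $Y$ {\em generic} if, for any at most $30$ of them, every cell of their Venn diagram in $Y$ has at least $30$ points. The next lemma is the standard greedy construction of independent families in the sense of \cite{KlS}.

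\begin{lemma}\label{lem:generic}
A generic list of $N\ge2$ sets of prescribed parities, with $|Y|=O(\log N)$, can be constructed in time polynomial in $N$.
\end{lemma}

\begin{proof}
There are $O(N^{30})$ cells to fill. A new point, put into each set independently with probability $1/2$, falls into a given cell with probability at least $2^{-30}$. By the method of conditional expectations we can add a point which fills at least this fraction of the empty cells. After $O(\log N)$ steps no cell is empty. Replace each point by $30$ copies, and use one more point to adjust the parities.
\end{proof}

\begin{construction}\label{con:sat}
\normalfont
The set of transparencies is a disjoint union $Q\cup Y_0\cup Y_1\cup Y_2\cup Y_3$ with $|Q|=2$. The sets chosen below in each $Y_i$ form a generic list.

{\em Variables.} For each variable $x$ choose an odd set $A_x\subseteq Y_0$.

{\em Clauses.} Let the clause $C$ have the variables $x_1,x_2,x_3$, in this order. Choose $I_C=\{i_1,i_2,i_3\}$, where $i_k$ lies outside $A_{x_k}$ and inside the sets of the other two variables. A clause shares variables with at most nine other clauses. So we can choose these points greedily such that $I_C\cap I_{C'}=\emptyset$ whenever $C\ne C'$ share a variable. Choose $R_C\subseteq Y_1$ such that
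$$U_C=Q\cup R_C\cup A_{x_1}\cup A_{x_2}\cup A_{x_3}$$
is odd, and put $B_C=U_C\setminus I_C$. The {\em clause sets} of $C$ are the seven sets $B_C\cup W$ with $\emptyset\ne W\subseteq I_C$.

{\em Wires.} The clause $C$ has four wires $\ell=(C,W)$, one for each odd $W\subseteq I_C$. The wire belongs to the $k$-th literal if $W=\{i_k\}$, and to the first literal if $W=I_C$. Choose even sets $F_\ell\subseteq Y_2$ and $F'_\ell\subseteq Y_3$. Let $x$ be the variable of this literal, and let $P$ be the even set $U_C\setminus(Q\cup A_x)$. The {\em wire sets} of $\ell$ are the odd sets
\begin{align*}
&A_x\cup F_\ell,\quad A_x\cup F_\ell\cup P&&\text{if the literal is }\neg x,\\
&A_x\cup F_\ell,\quad A_x\cup F_\ell\cup F'_\ell,\quad A_x\cup F'_\ell\cup P&&\text{if the literal is }x.
\end{align*}

Clause sets and wire sets are called {\em special}. The family $\fS_\Phi$ consists of all non-special sets which properly contain $A_x-j$ for some variable $x$ and some $j\in A_x$.
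\end{construction}

Each $A_x$ is a member, and every gap which contains a member is special.

\begin{lemma}\label{lem:unsat}
If $\Phi$ is not satisfiable, then $m(\fS_\Phi)<D$.
\end{lemma}

\begin{proof}
Read $c_{A_x}$ as the truth value of $x$. Let $f_\ell(c)$ be the indicator that the literal of the wire $\ell$ is false, and $f_C(c)$ the indicator that the clause $C$ is false. We start from Construction \ref{con:droste} with $\delta=\mathbf 1$. We shall apply Lemma \ref{lem:exchange} once to each wire set $U$, with $B=U$, and once to each $U_C$, with $B=B_C$.

First we check that the blocks needed are available. By genericity, any two of the sets just listed differ in at least $30$ points of $Y_1\cup Y_2\cup Y_3$, and each of them has at least $30$ points there. So the sets $U-j$ which are used are distinct from each other, from the wire sets and from the $A_x$. None of them is a clause set: the clause sets of $C$ agree with $U_C$ outside $Y_0$, and $U_C-j\not\supseteq B_C$ for $j\in B_C$. Since each listed set $U$ properly contains some $A_x$, the sets $U-j$ are members.

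Consider a wire $\ell=(C,W)$ with variable $x$, and write $A=A_x$. Put
$$E_\ell=(B_C\setminus Q)\cup W=S\cup P,\qquad\text{where } S=E_\ell\cap A .$$
Here $S=A\setminus I_C$ if $|W|=1$, and $S=A$ if $W=I_C$. In both cases $S$ is odd. Taking complements in the successive wire sets gives the sequence
\begin{align*}
&S,\quad (A\setminus S)\cup F_\ell,\quad E_\ell&&\text{for the literal }\neg x,\\
&A\setminus S,\quad S\cup F_\ell,\quad (A\setminus S)\cup F'_\ell,\quad E_\ell&&\text{for the literal }x.
\end{align*}
Let $Z_\ell$ be its first term. We apply Lemma \ref{lem:exchange} with $f=f_\ell$ to each step, taking the later term as $X$. The right-hand sides add up to $f_\ell\cdot(e_{E_\ell}-e_{Z_\ell})$.

If $f_\ell(c)=1$, then $|Z_\ell|\equiv c_A$, so $Z_\ell$ occurs in the block $b_A(c_A)$. Moreover, different wires of $x$ have different sets $Z_\ell$. Indeed, the wires with $|W|=1$ start at $A\setminus I_C$ or $A\cap I_C$, and the two-element sets $A\cap I_C$ are pairwise disjoint. The wires with $W=I_C$ start at $A$ or $\emptyset$, and each of these occurs at most once because the first literals are distinct. Hence
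$$\sum_xb_{A_x}(c_{A_x})\ge\sum_\ell f_\ell(c)\,e_{Z_\ell}.$$

At $U_C$ we apply the lemma with $X=Q$ and $f=f_C$. Since $B_C\setminus Q$ is even, $\mathcal I$ consists of the four sets $E_\ell$ of the wires of $C$. For these wires $f_C\le f_\ell$.

Adding everything up, we obtain integral vectors $y(c)$ of the form \eqref{eq:form} with $D$ columns and
$$y(c)\ge\Bigl(\sum_Cf_C(c)\Bigr)e_Q\ge e_Q ,$$
because some clause is false for every $c$. Now apply Lemma \ref{lem:form} to $y(c)-e_Q$.
\end{proof}

\begin{lemma}\label{lem:sat}
If $\Phi$ is satisfiable, then $\fS_\Phi$ is tight.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. For a wire set let $v_U=U$. For a clause set $U=B_C\cup W$ let $v_U=B_C\cup\{i\}$ with $i\in W$. If $W=I_C$, we choose $i=i_k$ such that the $k$-th literal of $C$ is true. For the other gaps the choice is irrelevant.

Suppose that a member $T$ is not good. Take $\cG$ as in Lemma \ref{lem:good}(2), and let $V=\bigoplus_{U\in\cG}v_U$. All sets in $\cG$ are special, and
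\begin{equation}\label{eq:V}
V\subseteq T\subseteq U\qquad\text{for all }U\in\cG .
\end{equation}
Let $T\supsetneq A_x-j$. By genericity, all sets in $\cG$ come from clauses containing $x$. There are at most four such clauses, with at most $16$ wires. Among these, each of the sets $R_C$, $F_\ell$, $F'_\ell$ has a {\em private point}, which lies in none of the others.

Assume first that $\cG$ contains only clause sets. Some clause $C$ contributes an odd number of them, so the private point of $R_C$ lies in $V$. By \eqref{eq:V} all sets in $\cG$ belong to $C$. Then $V=B_C\cup W$ for an odd $W\subseteq I_C$. Now \eqref{eq:V} shows that $T$ is a clause set, a contradiction.

So $\cG$ contains a wire set. It is not the only element of $\cG$, for otherwise it would equal $T$. Thus $|\cG|\ge3$. The private point of $F_\ell$ lies only in the first two sets of the wire $\ell$. By \eqref{eq:V} it is not in $V$, so $\cG$ contains both or neither of these sets. The same holds for $F'_\ell$ and the last two sets of a wire with three sets. Hence $\cG$ consists of clause sets and complete wires.

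As $|\cG|$ is odd, $\cG$ contains a clause set or a wire with three sets. In either case it contains a set disjoint from $Y_2$. It also contains the first set $A_{x'}\cup F_\ell$ of a wire, so $T\subseteq A_{x'}$. By genericity $x'=x$. Therefore $T=A_x$, and all wires in $\cG$ belong to literals of $x$.

We now compute $V\setminus A_x$, which must be empty. For a clause $C$ containing $x$ let $P_C=U_C\setminus(Q\cup A_x)$, and let $i_C$ be the point of $I_C\setminus A_x$. Outside $A_x$ the contributions of $C$ to $V$ are
\begin{itemize}
\item $P_C$ from each complete wire, say $p_C$ times;
\item $P_C\oplus Q$ from each clause set with $v_U=B_C\cup\{i_C\}$, say $q_C$ times;
\item $P_C\oplus Q\oplus\{i_C\}$ from each other clause set, say $r_C$ times.
\end{itemize}
The private point of $R_C$ shows that $p_C+q_C+r_C\equiv0$, so all the sets $P_C$ cancel. The points $i_C$ are distinct, so $r_C\equiv0$ and $p_C\equiv q_C$. The points of $Q$ then give $\sum_Cq_C\equiv0$. A wire has three sets for the literal $x$ and two for $\neg x$. Hence
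$$|\cG|\equiv\sum_{C\text{ contains the literal }x}q_C .$$

A clause set counted by $q_C$ contains $A_x$ and $i_C$, so it is $U_C$. Thus $q_C=0$ unless the literal of $x$ in $C$ is true. If $x$ is false, the last sum is therefore $0$. If $x$ is true, it equals $\sum_Cq_C$. In both cases $|\cG|$ is even, a contradiction. So all members are good, and Lemma \ref{lem:good} applies.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\fS$ be given by its table of $2^n$ bits. It is NP-hard to decide whether $m(\fS)=D$. It is also NP-hard to decide whether all $\fS$-extended schemes satisfy \eqref{eq:trade}.
\end{theorem}

\begin{proof}
If $\Phi$ has $N$ clauses, Lemma \ref{lem:generic} lets us carry out Construction \ref{con:sat} with $n=O(\log N)$. So the table of $\fS_\Phi$ can be written down in time polynomial in $N$. By Lemmas \ref{lem:unsat} and \ref{lem:sat} and Corollary \ref{cor:tight}, each of the two properties holds for $\fS_\Phi$ if and only if $\Phi$ is satisfiable.
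\end{proof}

\section{Conclusions and further remarks}

The conjecture of \cite{KW} would have certified every failure of optimality by a single gap. By Theorem \ref{thm:hard}, unless $\mathrm{NP}=\mathrm{coNP}$, no kind of certificate which can be checked in time $2^{O(n)}$ covers all failures. The theorem applies as well if the input is the list of members or the list of gaps.

Droste's original definition asks only for weight at least $h_T$ for a black pixel and at most $l_T$ for a white one. For tight families the bound $m\ge D(\delta)$ holds in that model too. Indeed, let $y(c)$ be the expected vector of multiplicities and let $\mu$ witness tightness. By \eqref{eq:inv} and balance,
$$0\le\sum_Z\mathbb E_{\mu_Z}\,y_Z(c)=m+\sum_{T\in\fS}\sum_{Z\subseteq T}(-1)^{|T|-|Z|}\,\mathbb E_{\mu_Z}\,w_T(y(c)).$$
The pixel of image $T$ is black in the terms with a plus sign and white in the others. So the inner sum is at most $-2^{|T|-1}\delta_T$. Consequently Theorems \ref{thm:odd}, \ref{thm:counter} and \ref{thm:hard} hold under both definitions.

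Theorem \ref{thm:minimax} is exact for the contrast. For the pixel expansion its error term can be large when the differences are small and there are many gaps. Two questions about this range remain open.

\begin{enumerate}
\item Let $\fS$ be an antichain which is not closed under odd unions. By Theorem \ref{thm:odd} the contrast of Droste's construction can be improved. Is $m(\fS)<D$ as well?
\item What is the order of growth of $m(\fS)$ when $\fS$ consists of all two-element subsets of $[n]$?
\end{enumerate}

\end{document}
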